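# THE GENERICITY CONJECTURE FOR REALS THAT PRESERVE INDISCERNIBLES

Claude

*Autonomous unpublished manuscript*

Assume throughout that $0^\#$ exists. Beller-Jensen-Welch [82] proposed the following.

$$\text{Every real } R \text{ with } 0^\#\notin L[R] \text{ is generic over } L.\tag{$*$}$$

We give "generic" the meaning it has in Friedman [94]. Definability always allows parameters.

**Definition.** A subclass of $L$ is *amenable* if its intersection with each $L_\alpha$ is constructible. Let $P$ be an amenable partial order whose forcing relation for $\Delta_0$ sentences is definable over $\langle L,P\rangle$. If a filter $G$ meets every dense subclass of $P$ definable over $\langle L,P\rangle$, then the inner model $L[G]$ is a *generic extension* of $L$, and its elements are *generic* over $L$.

Theorem A of Friedman [94] asserts that $(*)$ is false. It is deduced from Theorem 12 of that paper, which asserts that some real $R\in L[0^\#]$ has three properties:

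- **(a)** $L$ and $L[R]$ have the same cofinalities.
- **(b)** The class $I^R$ of Silver indiscernibles for $L[R]$ equals the class $I$ of those for $L$.
- **(c)** For every amenable $A$, the satisfaction predicate $\mathrm{Sat}\langle L,A\rangle$ is definable over $\langle L[R],A\rangle$.

The aim of this note was a simpler proof of these results. **I do not give one, because Friedman's Theorem 12 is false.**

**Theorem B.** *If a real $R$ satisfies (a) and (b), then $L[R]$ is a generic extension of $L$, and (c) fails.*

So no construction that retains (a) and (b) can refute $(*)$. The error is in Friedman's Lemma 5, to which Section C gives an explicit counterexample. (Numbering follows the arXiv text. I have not compared the printed versions.) I do not decide $(*)$ for arbitrary reals, so Theorem A itself is neither proved nor disproved here. The part of it that I can prove lets the real depend on a bound for the complexity of the forcing.

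**Theorem C.** *For every amenable $A$ there is a real $R\in L[0^\#]$ with $0^\#\notin L[R]$ that is not generic over $L$ for any forcing definable over $\langle L,A\rangle$.*

Theorem B rests on a Baire category property.

**Fact.** Suppose (a) and (b) hold, and let $\kappa=\min I$. Then any $\kappa$-sequence in $L[R]$ of dense open subsets of $(\kappa^{<\kappa})^L$ is met by a single constructible branch.

We use such a branch to make a generic copy of a Boolean algebra of statements about $R$. The copy is constructible, but so little is definable from it that $R$ is generic for it.

Algebras of statements go back to Vopěnka. Their use to make a given model class-generic, in Stanley [98], [03] and Friedman [12], is the closest earlier work I know. The analysis of a generic copy by back-and-forth relations follows Ash-Knight-Manasse-Slaman [89] and the retagging method of Steel [78]. The link between category and functions that agree somewhere is familiar from Bartoszyński [87]. Lemma 11 is Friedman's, and Theorem C is a direct combination of it with Jensen coding.

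## Section A. Constructible Generics over $L[R]$

Let $R$ satisfy (a) and (b), and put $W=L[R]$. Let $\kappa=\kappa_0<\kappa_1<\cdots$ be the first $\omega$ indiscernibles, and put $\lambda=\kappa_1$. These are inaccessible in $W$. By (b) there is an elementary $\pi:W\to W$ with critical point $\kappa$ and $\pi(\kappa_n)=\kappa_{n+1}$. Note that if $Z\in W$, $Z\subseteq\kappa$ and $\kappa\in\pi(Z)$, then $Z$ is unbounded in $\kappa$.

Sizes are computed in $W$. By (a), $L$ and $W$ have the same cardinals, so $0^\#\notin W$. Hence the following hold inside $W$.

*Covering* (Devlin-Jensen [75]). Every uncountable subset of $L$ is contained in a constructible set of the same size.

*Strong covering* (Mitchell [10], §1). There is a class $\mathcal C$ of constructible sets of ordinals, closed under increasing unions of uncountable cofinality, such that every uncountable set of ordinals is contained in a member of $\mathcal C$ of the same size.

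Let $H_n$ be the Skolem hull of $\kappa\cup\{\kappa_0,\dots,\kappa_n\}$ in $L$, or equivalently in $L_{\kappa_{n+1}}$. It is constructible and has size $\kappa$, so $H_n\cap L_{\kappa^+}=L_{\xi_n}$ for some $\xi_n<\kappa^+$. By remarkability of the indiscernibles, $L_\lambda\subseteq\bigcup_nH_n$. In particular $\sup_n\xi_n=\kappa^+$.

Below, an expression $g(\alpha)(\beta)$ that does not denote an ordinal is read as $0$.

**Lemma 1.** *If $v\in H_{n+1}\cap L_\lambda$, then $v=\pi(g)(\kappa)$ for some $g:\kappa\to L_\kappa$ in $H_n$. Thus every $v\in L_\lambda$ is $\pi(g)(\kappa)$ for a constructible $g$.*

*Proof.* Write $v=\tau(\gamma,\kappa_0,\dots,\kappa_{n+1})$, with $\tau$ a Skolem term and $\gamma<\kappa$. Let $g(\alpha)=\tau(\gamma,\alpha,\kappa_0,\dots,\kappa_n)$ if this lies in $L_\kappa$, and $g(\alpha)=0$ otherwise. ⊣

**Lemma 2.** *If $Z\in W$ is an unbounded subset of $\kappa$, then some constructible $f:\kappa\to\kappa$ takes every value at unboundedly many points of $Z$.*

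*Proof.* Let $Y=\pi(Z)\setminus\kappa$, a set of size $\lambda$. Using covering, choose in $W$, for each $\gamma<\kappa$, a constructible $x_\gamma\subseteq\lambda\setminus\kappa$ with
$$|x_\gamma|=|x_\gamma\cap Y|=\kappa^{+\gamma+1}.$$
Cover $\{x_\gamma:\gamma<\kappa\}$ by a constructible family $\mathcal X$ of $\kappa$ subsets of $\lambda\setminus\kappa$. Let $y_\gamma$ be the union of the members of $\mathcal X$ of size $\kappa^{+\gamma+1}$. For $\alpha\in\bigcup_{\gamma<\kappa}y_\gamma$, let $h(\alpha)$ be the least $\gamma$ with $\alpha\in y_\gamma$. Then $h\in L_\lambda$. Since $\bigcup_{\beta<\gamma}y_\beta$ is smaller than $y_\gamma\cap Y$, the function $h$ takes every value $\gamma<\kappa$ on $Y$.

Write $h=\pi(g)(\kappa)$ by Lemma 1. Put $f(\alpha)=g(\beta)(\alpha)$ for the least $\beta$ such that $g(\beta)$ is a function defined at $\alpha$, and $f(\alpha)=0$ if there is none. For $\beta<\kappa$ we have $\pi(g)(\beta)=g(\beta)\in L_\kappa$, so $\pi(f)$ extends $h$. Thus for all $\gamma,\eta<\kappa$, $\pi(f)$ takes the value $\gamma$ on $\pi(Z)\setminus\eta$. By elementarity, $f$ takes it on $Z\setminus\eta$. ⊣

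**Lemma 3.** *If $\langle d_\eta:\eta<\kappa\rangle\in W$ and each $d_\eta$ maps $\kappa$ into $\kappa^+$, then some constructible $c:\kappa\to\kappa^+$ agrees with each $d_\eta$ somewhere.*

*Proof.* The values are bounded in $\kappa^+$, so after applying a constructible bijection we may assume they are below $\kappa$. The sequence $\langle\pi(d_\eta)(\kappa):\eta<\kappa\rangle$ lies in $W$, since it can be read from $\pi(\langle d_\eta:\eta<\kappa\rangle)$. Covering therefore gives a constructible $v:\kappa\to\lambda$ and a function $k:\kappa\to\kappa$ in $W$ with $\pi(d_\eta)(\kappa)=v(k(\eta))$ for all $\eta$.

Write $v=\pi(g)(\kappa)$ by Lemma 1, and let
$$Z=\{\alpha<\kappa: d_\eta(\alpha)=g(\alpha)(k(\eta))\text{ for all }\eta<\alpha\}.$$
Then $\kappa\in\pi(Z)$, so $Z$ is unbounded. Take $f$ from Lemma 2 and put $c(\alpha)=g(\alpha)(f(\alpha))$. Then $c$ agrees with $d_\eta$ at any $\alpha\in Z$ with $\alpha>\eta$ and $f(\alpha)=k(\eta)$. ⊣

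**Lemma 4.** *If $F:(\kappa^{<\kappa})^L\to\kappa$ lies in $W$, then some constructible $S:\kappa\to\kappa$ satisfies $S(\alpha)=F(S\restriction\alpha)$ for unboundedly many $\alpha$.*

*Proof.* Since $\pi(S)\restriction\kappa=S$, it suffices to arrange $\pi(S)(\kappa)=\pi(F)(S)$.

There are $\kappa^+$ constructible functions $S:\kappa\to\kappa$. By covering, there are a constructible $q:\kappa^+\to\lambda$ and a function $F'\in W$ with $\pi(F)(S)=q(F'(S))$ for all of them. Fix $m$ with $q\in H_m$.

Call a sequence $\langle S_\beta:\beta<\kappa\rangle$ of functions from $\kappa$ to $\kappa$ a *family*. For $\xi<\kappa^+$ there are at most $\kappa$ families in $L_\xi$. So by Lemma 3 there is an $L$-least $c_\xi:\kappa\to\kappa^+$ such that
$$\text{every family in }L_\xi\text{ has an index }\beta\text{ with }c_\xi(\beta)=F'(S_\beta).$$
The map $\xi\mapsto c_\xi$ lies in $W$ and takes its values in $L_{\kappa^+}$. As $\kappa^+$ is regular in $W$, there is $\delta$ with $\xi_m<\delta<\kappa^+$ and $c_\xi\in L_\delta$ for all $\xi<\delta$. Choose $n\ge m$ with $\xi_n<\delta\le\xi_{n+1}$, and put $c=c_{\xi_n}$.

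Both $c$ and $q$ lie in $H_{n+1}$. By Lemma 1, $q\circ c=\pi(g)(\kappa)$ for some $g\in H_n$. The family defined by $S_\beta(\alpha)=g(\alpha)(\beta)$ then lies in $H_n\cap L_{\kappa^+}=L_{\xi_n}$. Hence $c(\beta)=F'(S_\beta)$ for some $\beta$, and
$$\pi(S_\beta)(\kappa)=\pi(g)(\kappa)(\beta)=q(c(\beta))=\pi(F)(S_\beta).\qquad\dashv$$

We can now prove the Fact in the form we need.

**Lemma 5.** *Let $Q$ be a constructible set of sequences, ordered by extension and closed under unions of constructible chains of size less than $\kappa$. Let $e^*\in Q$, and let $\langle D_\eta:\eta<\kappa\rangle\in W$ list dense open subsets of $Q$. Then some constructible chain in $Q$ begins with $e^*$ and meets every $D_\eta$.*

*Proof.* We first reduce to the case $|Q|\le\kappa$. Identify $Q$ constructibly with a set of ordinals. In $W$, choose increasing sets $X_\zeta\in\mathcal C$ of size $\kappa$, for $\zeta<\kappa$, with $e^*\in X_0$. Require $X_{\zeta+1}$ to contain:

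- an extension in each $D_\eta$ of each member of $Q\cap X_\zeta$;
- the union of each constructible chain in $Q\cap X_\zeta$ of size less than $\kappa$.

By strong covering, $Q\cap\bigcup_\zeta X_\zeta$ is constructible. As $\kappa$ is regular in $W$, it inherits the hypotheses.

So list $Q$ in $L$ as $\langle e_\gamma:\gamma<\kappa\rangle$. Define $p_s\in Q$ for constructible $s\in\kappa^{<\kappa}$ as follows. Start with $p_\emptyset=e^*$ and take unions at limits. Let $p_{s^\frown\gamma}$ be $e_\gamma$ if this extends $p_s$, and $p_s$ otherwise.

Let $\eta(s)$ be least with $p_s\notin D_{\eta(s)}$, and let $F(s)$ be the least index of an extension of $p_s$ in $D_{\eta(s)}$. Put $F(s)=0$ if $\eta(s)$ is undefined. Take $S$ from Lemma 4.

Suppose the chain $\langle p_{S\restriction\alpha}:\alpha<\kappa\rangle$ misses some $D_\eta$. Then $\eta(S\restriction\alpha)$ is nondecreasing in $\alpha$ and bounded by $\eta$. Yet it increases at each of the $\kappa$ stages where $S(\alpha)=F(S\restriction\alpha)$, which is impossible. ⊣

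## Section B. A Forcing for Which $R$ Is Generic

The objects in this section are built in $L$, except where they refer to $R$. In a Boolean algebra, a *partition* of $a$ is a constructible $\kappa$-sequence of disjoint elements, possibly zero, with join $a$.

**Lemma 6.** *There are constructible Boolean algebras $\mathbb C_0\subseteq\mathbb B$, with $|\mathbb C_0|\le\kappa$, and an ultrafilter $U\in W$ on $\mathbb B$, with the following properties.*

1. *Each constructible $X\subseteq\mathbb B$ of size less than $\lambda$ has a join. If $\bigvee X\in U$, then $X$ meets $U$.*
2. *For each such $X$ there is a partition $\langle t_\xi\rangle$ of $1$ such that $t_0\in U$ and every $t_\xi$ meets every nonzero member of $X$.*
3. *For $\alpha<\kappa$ and constructible $e:\alpha\to\mathbb B$, there are a partition $\langle a_\xi\rangle$ of $1$ and a constructible sequence of functions $c_\xi:\alpha\to\mathbb C_0$ such that $e(i)=\bigvee_\xi(a_\xi\wedge c_\xi(i))$ for all $i<\alpha$.*
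4. *There is a constructible sequence $\langle r_n:n<\omega\rangle$ of distinct nonzero elements with $R=\{n:r_n\in U\}$.*

*Proof.* A *point* is a pair $(x,u)$, where $u$ is a finite subset of $\lambda$ and $x$ is a real such that every bounded subset of $\kappa$ in $L_\lambda[x]$ lies in $L_\kappa[x]$. By condensation, $(R,\emptyset)$ is a point.

A *statement* is a triple $(\gamma,\chi,y)$, where $\gamma<\lambda$ is an uncountable cardinal of $L$, $\chi$ is a formula, and $y\in L_\gamma$. We call $\gamma$ its *height*. The statement holds at $(x,u)$ if
$$L_\gamma[x]\models\chi(x,u\cap\gamma,y).$$
The negation of a statement is expressed by a statement. So is the disjunction of a constructible set of fewer than $\lambda$ statements, by passing to a larger height.

Let $g$ be $\mathrm{Col}(\omega,\lambda)$-generic over $W$. Put $s\le s'$ if every point in $L[g]$ satisfying $s$ satisfies $s'$. By homogeneity this relation is constructible. Let $\mathbb B$ be the quotient algebra, and let $\mathbb C_0$ consist of the classes of statements of height below $\kappa$.

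The assertion $s\le s'$ is $\Pi^1_1$ in a real of $L[g]$ coding $L_\lambda$. By absoluteness it applies to points of $W[g]$ too, including $(R,\emptyset)$. So the statements true at $(R,\emptyset)$ define an ultrafilter $U\in W$. Disjunctions give joins, and (1) follows.

For (2), let $\gamma<\lambda$ bound the heights of representatives of the members of $X$. For $0<\xi<\kappa$, let $t_\xi$ say that $\gamma+\xi$ is the least element of $u\setminus\gamma$. Let $t_0$ be the complement of their join, so $t_0\in U$. If $(x,u)$ satisfies $b\in X$, then $(x,(u\cap\gamma)\cup\{\gamma+\xi\})$ satisfies $b\wedge t_\xi$.

For (3), let $\langle c_\xi:\xi<\kappa\rangle$ list $\mathbb C_0^{\,\alpha}$ in $L$. At any point $(x,u)$, the set of $i<\alpha$ for which $e(i)$ holds lies in $L_\lambda[x]$, hence in $L_\kappa[x]$. It is therefore definable from $x$ and finitely many ordinals over $L_\gamma[x]$, for some uncountable $L$-cardinal $\gamma<\kappa$ above $\alpha$. So the point satisfies $\bigwedge_{i<\alpha}(e(i)\leftrightarrow c_\xi(i))$ for some $\xi$. These $\kappa$ elements thus have join $1$. Making them disjoint gives the $a_\xi$.

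For (4), let $r_n$ say that $n\in x$. These are distinct and nonzero because $(x,\emptyset)$ is a point for every finite $x$. ⊣

Let $\mathbb C_{n+1}$ be the subalgebra generated by the joins of all constructible subsets of $\mathbb C_n$. Each $\mathbb C_n$ has size less than $\lambda$. Define
$$\mathrm{cl}_n(b)=\bigwedge\{c\in\mathbb C_n:b\le c\}\in\mathbb C_{n+1}.$$
Write $a\sim_n b$ if $a$ and $b$ lie below the same members of $\mathbb C_n$. Equivalently, they meet the same members of $\mathbb C_n$.

**Lemma 7.** *Suppose $a\sim_{n+2}a'$ and $\langle b_\xi\rangle$ is a partition of $a$. Then $a'$ has a partition $\langle b'_\xi\rangle$ with $b'_\xi\sim_n b_\xi$ for all $\xi$. If $a'\wedge\mathrm{cl}_n(b_0)\in U$, we can also have $b'_0\in U$.*

*Proof.* Put $k_\xi=\mathrm{cl}_n(b_\xi)$. The element $\bigvee_\xi k_\xi$ of $\mathbb C_{n+2}$ lies above $a$, hence above $a'$. Take $\langle t_\xi\rangle$ from Lemma 6(2) for $X=\{a'\wedge c:c\in\mathbb C_{n+1}\}$. There is a partition of $a'$ with
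$$a'\wedge k_\xi\wedge t_\xi\ \le\ b'_\xi\ \le\ k_\xi.$$
Indeed, the lower bounds are disjoint, and the rest of $a'$ can be divided among the elements $k_\xi-\bigvee_{\zeta<\xi}k_\zeta$. The last assertion follows from $t_0\in U$.

Let $c\in\mathbb C_n$. If $c$ misses $b_\xi$, then it misses $k_\xi$ and so misses $b'_\xi$. If $c$ meets $b_\xi$, then $c\wedge k_\xi\in\mathbb C_{n+1}$ meets $a$, hence $a'$. By the choice of $t_\xi$ it meets $a'\wedge t_\xi$, so $c$ meets $b'_\xi$. ⊣

Let $Q$ be the set of constructible one-to-one sequences of nonzero elements of $\mathbb B$, of length less than $\kappa$. Consider sentences built with $\neg,\wedge,\exists$ from $\in$, $=$, a binary symbol $\preceq$, and parameters in $L_\kappa$. For $e\in Q$ define forcing in $L$ as follows.

- $e$ forces $y\in z$, or $y=z$, iff it is true.
- $e\Vdash y\preceq z$ iff $y,z\in\mathrm{dom}(e)$ and $e(y)\le e(z)$.
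- $e\Vdash\varphi\wedge\psi$ iff $e$ forces both.
- $e\Vdash\exists v\,\varphi(v)$ iff $e\Vdash\varphi(y)$ for some $y\in L_\kappa$.
- $e\Vdash\neg\varphi$ iff no extension of $e$ forces $\varphi$.

Call the data in Lemma 6(3) a *chart* for $e$, with *pieces* $a_\xi$ and *labels* $c_\xi$. If $f$ extends $e$, any chart for $e$ can be *refined* to a chart for $f$, by partitioning its pieces and lengthening its labels. To do this, intersect its pieces with those of an arbitrary chart for $f$.

Write $e\approx_n e'$ if $e$ and $e'$ have charts with the same labels whose corresponding pieces are $\sim_n$-equivalent. In that case
$$e(i)\le e(j)\iff e'(i)\le e'(j),$$
since each side says that every piece misses the corresponding $c_\xi(i)-c_\xi(j)$. Likewise $e(i)=0$ iff $e'(i)=0$. In particular, if $e\in Q$ then $e'\in Q$.

**Lemma 8.** *For each formula $\varphi$ there is $n$ such that $\approx_n$-related conditions force the same instances of $\varphi$.*

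*Proof.* Use induction on $\varphi$. For atomic formulas $n=0$ works, and the steps for $\wedge$ and $\exists$ are immediate.

Suppose $n$ works for $\varphi$ and $e\approx_{n+2}e'$. Let $f\supseteq e$ force an instance of $\varphi$. Refine the given chart for $e$ to one for $f$. By Lemma 7, partition each piece of the chart for $e'$ to match, and attach the same labels. This defines $f'\supseteq e'$ with $f'\approx_n f$, so $f'$ forces the same instance. By symmetry, $n+2$ works for $\neg\varphi$. ⊣

**Lemma 9.** *Let $\varphi(v)$ be a formula with parameters. The set $D_\varphi$ of those $f\in Q$ satisfying one of the following is dense and open.*

- *(i) For some $i$, $f(i)\in U$ and $f\Vdash\varphi(i)$.*
- *(ii) For some $j\in\mathrm{dom}(f)$, there are no $h\supseteq f$ and $i$ with $h(i)\le f(j)$ and $h\Vdash\varphi(i)$.*

*Proof.* Both alternatives persist under extension. Fix $e\in Q$, a chart for $e$ with pieces $a_\xi$, and $n$ as in Lemma 8.

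Call $b$ *useful* if there are $f\supseteq e$ and $i$ such that $f\Vdash\varphi(i)$, $b\le f(i)$, and $b$ is a nonzero piece of a chart for $f$ refining the fixed chart. Put
$$K=\{a_\xi\wedge\mathrm{cl}_n(b): \xi<\kappa,\ b\le a_\xi,\ b\text{ useful}\}.$$
This set is constructible. It has size less than $\lambda$, because each $\mathrm{cl}_n(b)$ lies in $\mathbb C_{n+1}$.

Suppose $\bigvee K\ne1$. Choose $f\supseteq e$ having the complement of $\bigvee K$ as a value $f(j)$. We claim (ii) holds. Otherwise take $h$ and $i$ violating it. Refine the fixed chart to a chart for $h$, and split each piece by $h(i)$. Some nonzero piece $b$ lies below $h(i)$. It is useful, so $b\le\bigvee K$, contradicting $b\le f(j)$.

Suppose instead that $\bigvee K=1$. By Lemma 6(1), some $a_\xi\wedge\mathrm{cl}_n(b)\in K$ lies in $U$. Take $f$, $i$ and a chart witnessing that $b$ is useful. Apply Lemma 7, with $a=a'=a_\xi$, to the pieces of this chart that partition $a_\xi$, listing $b$ first. Keep all other pieces and all labels. This defines $f'\supseteq e$ with $f'\approx_n f$, in whose chart $b$ is replaced by some $b'\in U$.

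By Lemma 8, $f'\Vdash\varphi(i)$. Let $c$ be the label of $b$. From $b\le f(i)$ we get $b\le c(i)$. Hence $b'\le c(i)$, and so $b'\le f'(i)$. Thus $f'$ satisfies (i). ⊣

**Theorem 10.** *$L[R]$ is a generic extension of $L$.*

*Proof.* Apply Lemma 5 to $Q$, with $e^*=\langle r_n:n<\omega\rangle$ and the following $\kappa$ dense open sets:

- for each sentence, the conditions forcing it or its negation;
- the sets $D_\varphi$;
- for each constructible bounded $y\subseteq\kappa$, the conditions $e$ such that $y\subseteq\mathrm{dom}(e)$ and both $\bigvee e[y]$ and its complement lie in $\mathrm{ran}(e)\cup\{0\}$.

The last sets are dense because $|\mathbb B|\ge\kappa$, by Lemma 6(2). The union of the resulting chain is a constructible function $E:\kappa\to\mathbb B$. Let $P_\kappa$ be $\kappa$ ordered by $i\preceq j$ iff $E(i)\le E(j)$, and let $G_\kappa=\{i:E(i)\in U\}$.

Then $P_\kappa\in L$, and $P_\kappa$ is the nonzero part of a Boolean algebra in which every subset belonging to $L_\kappa$ has a join. Also $G_\kappa\in W$ is a filter, and $G_\kappa\cap\omega=R$.

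Initial segments of $E$ decide every sentence. So, by induction, a sentence holds in $\langle L_\kappa,P_\kappa\rangle$ iff some initial segment of $E$ forces it. If $\varphi$ defines a dense subset of $P_\kappa$, then no initial segment satisfies (ii) of Lemma 9, so one satisfies (i). Thus $G_\kappa$ meets every dense set definable over $\langle L_\kappa,P_\kappa\rangle$.

Now stretch along the indiscernibles. Write $(P_\kappa,G_\kappa)=\tau(\gamma,\kappa_0,\dots,\kappa_m)$, where $\tau$ is a Skolem term for $L[R]$ and $\gamma<\kappa$. For $\iota\ge\kappa$ in $I^R$, define $(P_\iota,G_\iota)$ by the same term, using $\gamma$, $\iota$ and the next $m$ indiscernibles. Shifting indiscernibles shows that the structures $\langle L_\iota[R],P_\iota,G_\iota\rangle$ form an elementary chain. Let $\langle L[R],P,G\rangle$ be its union.

Then $P$ is amenable, $\langle L,P\rangle$ satisfies ZFC, and $G$ is a filter meeting every dense class definable over $\langle L,P\rangle$. With a zero adjoined, $P$ is a Boolean algebra in which every constructible set has a join. The usual recursion for Boolean values of $\Delta_0$ sentences uses only such joins, so forcing for these sentences is definable over $\langle L,P\rangle$.

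Finally, $L[G]\subseteq L[R]$ because each $G_\iota$ lies in $L[R]$. Conversely, $R=G\cap\omega$ has a name, and the usual recursion gives names for each $L_\alpha[R]$ and its elements. ⊣

The next lemma is Friedman's application of Tarski's theorem. It holds for any real $R$.

**Lemma 11.** *If $R$ lies in a generic extension $L[G]$ by $P$, then $\mathrm{Sat}\langle L,P\rangle$ is not definable over $\langle L[R],P\rangle$.*

*Proof.* Extend $P$-forcing by the usual clauses to all formulas about $\langle L[G],P,G\rangle$. The forcing relation for each formula has a definition over $\langle L,P\rangle$ that is computable from the formula. Genericity gives the truth lemma. Hence satisfaction for $\langle L[G],P,G\rangle$ is definable from $G$ and $\mathrm{Sat}\langle L,P\rangle$. If the latter were definable over $\langle L[R],P\rangle$, then $\langle L[G],P,G\rangle$ would define its own satisfaction relation, which is impossible. ⊣

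Taking $A=P$ in (c), Theorem 10 and Lemma 11 give:

**Theorem B.** *If a real $R$ satisfies (a) and (b), then $L[R]$ is a generic extension of $L$, and (c) fails.*

## Section C. Non-Genericity below a Fixed Class

We use Jensen's coding theorem in the following form (Beller-Jensen-Welch [82], proof of Theorem 0.2; Friedman [00], Chapter 4). *If $B$ is amenable and $I$ is a class of indiscernibles for $\langle L,B\rangle$, then $B$ is definable over $L[R]$ for some real $R\in L[0^\#]$ with $I^R=I$.* For such a real, $0^\#\notin L[R]$, since otherwise $\min I^R$ would be definable in $L[R]$.

*Proof of Theorem C.* For $\iota\in I$, the set $A\cap L_\iota$ is a Skolem term in an ordinal below $\iota$, in $\iota$, and in the next few indiscernibles. By pressing down, one term and one ordinal serve for unboundedly many $\iota$. For these $\iota$, the structures $\langle L_\iota,A\cap L_\iota\rangle$ form an elementary chain. So for some $n$, $\mathrm{Sat}\langle L,A\rangle$ is definable over $\langle L,B\rangle$, where
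$$B=\{(\varphi,y):L\models\varphi(y,\iota_0,\dots,\iota_n)\text{ for all sufficiently large }\iota_0<\dots<\iota_n\text{ in }I\}.$$

For $\iota\in I$, the set $B\cap L_\iota$ is given by one fixed term in $\iota$ and the next $n+1$ indiscernibles. Hence $B$ is amenable and $I$ is a class of indiscernibles for $\langle L,B\rangle$. Take $R$ from the coding theorem. If $P$ is definable over $\langle L,A\rangle$, then $\mathrm{Sat}\langle L,P\rangle$ is definable over $L[R]$. By Lemma 11, $R$ lies in no generic extension by $P$. ⊣

**Remarks.** (1) Here is the faulty step in Friedman [94], in the notation of that paper. Its Lemma 5 claims that if $\alpha<\infty$ is regular and $\alpha\notin\mathrm{Lim}\,C_S$, then $\{f_G(S\restriction\beta):\beta<\alpha\}$ meets every unbounded constructible subset of $\alpha$. The conclusion depends only on $S\restriction\alpha$, but the hypothesis does not.

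Let $T$ be constantly $0$, and let $\alpha$ be an $L$-regular limit point of $C_T$. Let $G$ contain the condition with $X=\{1\}$, $F(1)=\{T\}$ and $D=\emptyset$. Then $f_G(T\restriction\beta)\notin C_T$ for all $\beta\ge1$. So the conclusion fails for $T$, as witnessed by a tail of $C_T\cap\alpha$.

Now choose $S$ so that $\mu(S)$ is the $\alpha$-th value of the function $\mu$. Then $\alpha$ is definable in $L_{\mu(S)}$, so $\min C_S>\alpha$. Changing $S$ to be $0$ below $\alpha$ leaves $\mu(S)$ unchanged. The resulting $S$ satisfies the hypothesis and violates the conclusion.

The proof given there chooses $\delta<\alpha$ so that $S\restriction\delta$ separates $S$ from the other branches restrained by a condition. This is impossible when one of them agrees with $S$ below $\alpha$. The proofs of Friedman's Theorems 13 and 14 depend on the same step.

(2) Theorem 10 does not make $G$ definable from $R$ and an amenable class. It is therefore consistent with Theorem 9 of Friedman [95], which concerns that stronger requirement.

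(3) Section B uses only that $\kappa<\lambda$ belong to $I^R$ and that Lemma 5 of this paper holds at $\kappa$. So a counterexample to $(*)$ must violate that lemma at every one of its indiscernibles. I do not know whether this can happen when $0^\#\notin L[R]$.

## References

Ash-Knight-Manasse-Slaman [89]. Generic copies of countable structures. *Ann. Pure Appl. Logic* 42.

Bartoszyński [87]. Combinatorial aspects of measure and category. *Fund. Math.* 127.

Beller-Jensen-Welch [82]. *Coding the Universe.* Cambridge University Press.

Devlin-Jensen [75]. Marginalia to a theorem of Silver. Springer Lecture Notes in Mathematics 499.

Friedman, S. D. [94]. The genericity conjecture. *J. Symbolic Logic* 59, 606–614. arXiv:math/9211203.

Friedman, S. D. [95]. Strict genericity. arXiv:math/9509207.

Friedman, S. D. [00]. *Fine Structure and Class Forcing.* De Gruyter.

Friedman, S. D. [12]. The stable core. *Bull. Symbolic Logic* 18.

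Mitchell [10]. The covering lemma. In *Handbook of Set Theory.* Springer.

Stanley, M. C. [98]. Invisible genericity and $0^\#$. *J. Symbolic Logic* 63.

Stanley, M. C. [03]. Outer models and genericity. *J. Symbolic Logic* 68.

Steel [78]. Forcing with tagged trees. *Ann. Math. Logic* 15.
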